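\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Integral points in isogeny classes of Drinfeld modules]{Integral points in isogeny classes of Drinfeld modules and the size of $\Phi_N(a,b)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
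\maketitle

\noindent\textbf{Abstract.}
We prove the analogue of Ih's conjecture on the $j$-line of Drinfeld $\Fq[\theta]$-modules of rank $2$. For any algebraic point $b$ and any finite set of places $S$, only finitely many $j$-invariants in a given isogeny class, and only finitely many singular moduli, are $S$-integral relative to $b$. The main step is a lower bound, valid at every place, for the distance from $b$ to such a $j$-invariant. We also obtain an asymptotic formula, with no exceptional levels, for the prime-to-$S$ part of the values $\Phi_N(a,b)$ of Drinfeld modular polynomials.

{\flushleft
\textbf{Keywords:} Drinfeld modules, isogenies, integral points, modular polynomials, heights.\\
\textbf{Mathematics Subject Classification:} 11G09, 11G50, 11J93.}

\section{Introduction}

Points of arithmetic origin are expected to be rarely integral with respect to a fixed point. For torsion and preperiodic points this is a conjecture of Ih, proved for $\mathbb{G}_m$ and for elliptic curves by Baker, Ih and Rumely \cite{BIR}. Grant and Ih \cite{GI} extended it to division points, and Ghioca \cite{Ghi} treated points on a fixed Drinfeld module. On a modular curve, singular moduli play the part of torsion points and isogeny classes play the part of division groups. One is thus led to ask whether such a set can contain infinitely many points that are $S$-integral relative to a given algebraic point $b$.

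For elliptic curves, Habegger \cite{Hab} proved that only finitely many singular moduli are units, and Herrero, Menares and Rivera-Letelier \cite{HMR} did the same for $S$-units. Schmid \cite{Sch} proved that a non-CM isogeny class contains only finitely many $x$ for which $x-b$ is a unit, provided that $b$ is a singular modulus.

For general $b$ the difficulty is that a single point of the Hecke orbit of level $N$ might be extremely close to $b$. Liouville's inequality allows this one point to account for the height of the whole orbit. The same difficulty occurs in the work of Charles \cite{Chr} on isogenous reductions, where it is avoided by discarding exceptional levels. A finiteness theorem allows no such exceptions.

We answer the question completely for Drinfeld modules of rank $2$. Let $q$ be any prime power, let $A=\Fq[\theta]$ and $F=\Fq(\theta)$, and let $\log$ be the logarithm in base $q$. A Drinfeld module $\phi$ of rank $2$ over $\Fb$ is given by $\phi_\theta=\theta+g\tau+\Delta\tau^2$ with $\Delta\neq0$, and its isomorphism class is determined by $j(\phi)=g^{q+1}/\Delta$. We call $j(\phi)$ a \emph{singular modulus} if $\mathrm{End}(\phi)\neq A$. Ran \cite{Ran}, under a restriction on $q$, and Angl\`es, Armana, Bosser and Pazuki \cite{AABP}, for all $q$, proved that only finitely many singular moduli are units. See \cite{BPP} for recent work on singular moduli that are $S$-units. We know of no corresponding result for a non-CM isogeny class.

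Let $K/F$ be a finite extension and let $a,b\in K$. Fix $\phi$ with $j(\phi)=a$, and set
\[
\Sigma_a=\{j(\phi')\;:\;\phi'\text{ is isogenous to }\phi\text{ over }\Fb\}\cup\{\text{singular moduli}\}.
\]
For each place $v$ of $K$, fix a $K$-embedding of $\Fb$ in the completed algebraic closure $\Cv$ of $K_v$. Denote by $\Orb(x)$ the set of conjugates of $x\in\Fb$ over $K$. We say that $x$ is \emph{$S$-integral relative to $b$} if, for every $v\notin S$, no element of $\Orb(x)$ has the same reduction as $b$ in the projective line over the residue field of $\Cv$.

\begin{thm}\label{thm:main}
Let $a,b\in K$ and let $S$ be a finite set of places of $K$. Only finitely many $x\in\Sigma_a$ are $S$-integral relative to $b$. In particular, $x-b$ is an $S$-unit for only finitely many $x\in\Sigma_a$.
\end{thm}

There is no hypothesis on $b$, and none on the reduction of $a$ or $b$ at the places in $S$. We deduce Theorem \ref{thm:main} from a statement in the style of Siegel's theorem. Let $h$ be the absolute logarithmic Weil height, let $\log^+=\max\{0,\log\}$, and put
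\[
m_v(x,b)=\frac{1}{\#\Orb(x)}\sum_{y\in\Orb(x)}\log^+\frac{1}{|y-b|_v}.
\]

\begin{thm}\label{thm:siegel}
Let $v$ be a place of $K$. When $x$ runs through $\Sigma_a\smallsetminus\{b\}$, one has
\[
h(x)\longrightarrow\infty\quad\text{and}\quad \frac{m_v(x,b)}{h(x)}\longrightarrow0.
\]
\end{thm}

The closest conjugate is controlled by the next result. Liouville's inequality only gives a bound that is exponential in $n$.

\begin{thm}\label{thm:approx}
Let $v$ be a place of $K$. There is a constant $\kappa$, depending on $K,a,b,v$, such that
\[
\log\frac{1}{|j(\phi')-b|_v}\leq (n+2)^{\kappa}
\]
for every Drinfeld module $\phi'$ of rank $2$ over $\Fb$ with $j(\phi')\neq b$ such that
\begin{enumerate}
\item[(I)] there is an isogeny $\phi\to\phi'$ of degree $q^n$, or
\item[(II)] $\phi'$ has an endomorphism of degree $q^n$ which does not lie in $A$.
\end{enumerate}
\end{thm}

To prove it, we transport the isogeny from $\phi'$ to the nearby module of invariant $b$. The result is an analytic solution of a Frobenius difference equation which does not depend on $\phi'$. In a fixed basis of solutions its coordinates are polynomials of degree at most $n/2+O(1)$. A question about an algebraic number of exponentially large degree thus becomes a question about a linear form of height $O(n)$ in finitely many fixed numbers. We bound that form by a quantitative version of the method of Anderson, Brownawell and Papanikolas \cite{ABP}.

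We add an application to the Drinfeld modular polynomials $\Phi_N\in A[X,Y]$. For monic $N\in A$, the roots of $\Phi_N(a,Y)$ are the $j(\phi/C)$, where $C\cong A/N$ runs through the cyclic submodules of level $N$. There are $\psi(N)=|N|\prod_{p|N}(1+|p|^{-1})$ of these submodules, where $|N|=q^{\deg N}$. We write $n_v=[K_v:F_v]/[K:F]$.

\begin{corollary}\label{cor:phi}
Let $a,b\in K$ be the $j$-invariants of two modules which are not isogenous over $\Fb$. Let $S$ be a finite set of places containing the infinite places and the poles of $a$ and $b$. When $\deg N$ tends to infinity, one has
\[
\sum_{v\notin S}n_v\log\frac{1}{|\Phi_N(a,b)|_v}\sim\frac{q^2-1}{2}\,\psi(N)\deg N.
\]
In particular, $\Phi_N(a,b)$ is an $S$-unit for only finitely many $N$.
\end{corollary}

Hence, for any infinite set of levels, for instance the powers of $\theta$, infinitely many places divide one of the corresponding values $\Phi_N(a,b)$. This is an analogue of the theorem of Charles in which the levels can be prescribed.

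Our constants are not made effective. The proof of Theorem \ref{thm:approx} uses Frobenius twisting and does not apply to elliptic curves.

Section \ref{sec:prelim} contains preliminaries. Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}. In Section \ref{sec:count} we show that few conjugates are even moderately close to $b$, and in Section \ref{sec:size} we bound degrees and heights from below. These estimates are combined in Section \ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Pap} for the general theory of Drinfeld modules. Implied constants may depend on $K,a,b,v$, and on the parameters $\eps,\eta$ when these occur. We often use the fact that a non-zero polynomial of degree $O(n)$ has $\ll q^{\eps n}$ divisors in $A$, for every $\eps>0$.

\subsection{Heights}
The absolute value $|\cdot|_v$ extends the normalized absolute value of $F$ below it, so that the product formula holds with the weights $n_v$. For a finite family $z$ of polynomials over $\Fb$, possibly constant, put
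\[
h(z)=\sum_w n_w\log^+\max_c|c|_w.
\]
Here $c$ runs through all the coefficients, and $w$ through the places of a finite extension of $F$ containing them. By the ultrametric inequality, the family of all minors of a matrix has height at most the sum of the heights of the rows. A place of $K$ extends uniquely to the perfect closure $K^{\mathrm{perf}}$. Hence, if $z$ is defined over $K^{\mathrm{perf}}$, each non-zero coefficient $c$ satisfies Liouville's inequality
\begin{equation}\label{eq:liouville}
\big|\log|c|_v\big|\leq[K:F]\,h(z).
\end{equation}

\subsection{Lattices}
Let $\Lambda\subset\mathbb{C}_\infty$ be an $A$-lattice of rank $2$, with a basis of successive minima $|\omega_1|\leq|\omega_2|$. Its covolume is $D(\Lambda)=|\omega_1\omega_2|$, and $D(\Lambda)=(\Lambda':\Lambda)D(\Lambda')$ if $\Lambda\subset\Lambda'$. We write $j(\Lambda)$ for the invariant of the associated Drinfeld module.

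\begin{lemma}\label{lem:cusp}
Let $\lambda\in\Lambda$ be primitive, with $|\lambda|^2<D(\Lambda)$. Then the shortest non-zero vectors of $\Lambda$ are the elements of $\Fq^\times\lambda$, and $\log|j(\Lambda)|\geq D(\Lambda)/|\lambda|^2$.
\end{lemma}

\begin{proof}
Vectors outside $A\omega_1$ have absolute value at least $|\omega_2|\geq D(\Lambda)^{1/2}$, which gives the first claim. The second follows from Gekeler's estimate $|\omega_2/\omega_1|\leq\max\{1,q^{-1}\log|j(\Lambda)|\}$, see \cite[\S5.2]{BPRz}.
\end{proof}

\subsection{Frobenius twists}
Fix $v$ and let $t$ be a new variable. If $v$ is infinite, put $P=1$. Otherwise, let $P\in\Fq[t]$ be the monic irreducible polynomial with $|P(\theta)|_v<1$. For $R\geq1$ in $q^{\mathbb{Q}}$, set
\[
\nu(t)=\max\{|t|_v,|P(t)|_v^{-1}\},\qquad X_R=\{t\in\Cv:\nu(t)\leq R\}.
\]
We also put $R_0=\nu(\theta)\geq q$ and $\beta=\max\{1,|\theta|_v\}$.

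The set $X_R$ is a closed disc with finitely many open discs removed. Its ring of holomorphic functions $\TT_R$ is the completion of $\Cv[t,1/P]$ for the supremum norm $\|\cdot\|_R$. We use the following standard facts \cite[Chapter 2]{FvdP}. A non-zero element of $\TT_R$ has finitely many zeros, so $\TT_R$ embeds in $\TT_1$. The supremum defining $\|\cdot\|_R$ may be taken over the points with $\nu(t)=R$. The norm $\|\cdot\|_1$ is multiplicative and extends the Gauss norm. We denote by $\LL$ the fraction field of $\TT_1$. The norm of a vector or a matrix is the largest norm of an entry.

For $i\in\mathbb{Z}$, let $f^{(i)}$ be obtained from $f$ by raising all coefficients to the power $q^i$. We have $f^{(1)}(t^q)=f(t)^q$ and $\nu(t^q)=\nu(t)^q$. So twisting is a ring isomorphism $\TT_R\to\TT_{R^q}$, and
\begin{equation}\label{eq:twist}
\|f^{(1)}\|_{R^q}=\|f\|_R^q.
\end{equation}

\begin{lemma}\label{lem:fixed}
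The elements of $\LL$ fixed by twisting are those of $\Fq(t)$.
\end{lemma}

\begin{proof}
Suppose $f^{(1)}=f$. The polar divisor of $f$ on $X_1$ is finite and stable under $z\mapsto z^q$, so it is the divisor of a polynomial in $\Fq[t]$. We may therefore assume $f\in\TT_1$. Expand $f$ in terms of the $t^i$ with $i\geq0$, and the $t^iP^{-k}$ with $0\leq i<\deg P$ and $k\geq1$. The coefficients lie in $\Fq$ and tend to $0$, so almost all of them vanish.
\end{proof}

\subsection{The matrix of an isogeny}
For $g\in\Cv$, let $\phi^g$ be given by $\phi^g_\theta=\theta+g\tau+\tau^2$, so that $j(\phi^g)=g^{q+1}$. Its $t$-motive \cite{And} is $\Cv\{\tau\}$, on which $t$ acts by right multiplication by $\phi^g_\theta$. It is free over $\Cv[t]$ with basis $(1,\tau)$, and
\[
\tau\begin{pmatrix}1\\ \tau\end{pmatrix}=\Theta_g\begin{pmatrix}1\\ \tau\end{pmatrix},
\qquad\text{where}\quad
\Theta_g=\begin{pmatrix}0&1\\ t-\theta&-g\end{pmatrix}.
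\]
The image of $\Theta_g(\theta)$ is the line spanned by the column vector $u(g)=(1,-g)^{T}$.

Let $f:\phi^g\to\phi^{g'}$ be an isogeny of degree $q^n$. Write $(f,\tau f)^T=M\,(1,\tau)^T$ in the $t$-motive of $\phi^g$, with $M\in\Mat_2(\Cv[t])$, and put $M_f=M^{(1)}$. This matrix determines $f$. As right multiplication by $f$ commutes with $t$ and $\tau$, we have
\begin{equation}\label{eq:Mf}
\Theta_{g'}M_f^{(-1)}=M_f\Theta_g.
\end{equation}

\begin{lemma}\label{lem:Mf}
The matrix $M_f$ has the following properties.
\begin{enumerate}
\item[(a)] Its entries have degree at most $(n+1)/2$, and $\|M_f\|_1$ is bounded when $g$ and $g'$ are bounded.
\item[(b)] Its determinant is a non-zero element of $\Fq[t]$, and lies in $\Fq^\times N(t)$ if $\ker f\cong A/N$.
\item[(c)] One has $M_f(\theta)u(g)=\mu\,u(g')$ for some $\mu\neq0$.
\item[(d)] Suppose $g=g'$ and $f\notin A$. Let $\chi(\theta,X)\in A[X]$ be the minimal polynomial of $f$. Then $\chi(t,X)$ is the characteristic polynomial of $M_f$, and $M_f(\theta)$ is not scalar.
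\end{enumerate}
\end{lemma}

\begin{proof}
The element $t^i\tau^k$ has degree $2i+k$ in $\tau$, which gives the degree bound. From (\ref{eq:Mf}) we get $\|M_f\|_1\leq\|\Theta_{g'}\|_1\|\Theta_g^{-1}\|_1\|M_f\|_1^{1/q}$, and (a) follows.

The cokernel of right multiplication by $f$ is $\mathrm{Hom}_{\Fq}(\ker f,\Cv)$. So $\det M$ is a non-zero scalar multiple of the characteristic polynomial of $\phi^g_\theta$ on $\ker f$. By (\ref{eq:Mf}) it is fixed by twisting. This proves (b). Evaluating (\ref{eq:Mf}) at $t=\theta$ and using (b) gives (c).

In (d), the polynomial $\chi$ is irreducible and quadratic, and $\chi(t,M_f)=0$. If $M_f$ were scalar, it would be fixed by twisting, and $f$ would lie in $A$. Hence $\chi(t,X)=\det(X-M_f)$. If $M_f(\theta)$ were the scalar $\mu$, both partial derivatives of $\chi$ would vanish at $(\theta,\mu)$. They have degree at most $1$ in $X$, and $\mu\notin F$, so they would vanish identically. This is impossible for an irreducible polynomial over a perfect field.
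\end{proof}

\section{Proof of Theorem \ref{thm:approx}}\label{sec:approx}

\subsection{Strategy of proof}
We first bound linear forms in the values at $t=\theta$ of a fixed solution of a Frobenius difference equation. We then attach such a linear form to each $\phi'$ whose invariant is close to $b$.

Fix $g_0$ with $g_0^{q+1}=b$. In case (I), fix $g_1$ with $g_1^{q+1}=a$. In case (II), put $g_1=g_0$. Since $b-x=\prod_{g^{q+1}=x}(g_0-g)$, every $x$ has a $(q+1)$-th root $g$ with
\begin{equation}\label{eq:root}
|g-g_0|_v\leq|x-b|_v^{1/(q+1)}.
\end{equation}
It is thus enough to study the modules $\phi^g$ with $g$ close to $g_0$ and $g\neq g_0$.

\subsection{A lower bound for linear forms}
Put $\CR=\Fb[t,1/P]$ and $\theta_i=\theta^{1/q^i}$. The auxiliary function in the next proof is the one introduced in \cite[\S3]{ABP}, and the hypothesis on the determinant is that of Chang \cite{Cha}. The idea of treating a finite place like an infinite one in this method appears in \cite{CWY}.

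\begin{prop}\label{prop:linear}
Let $\xi\in\TT_{R_0}^{\ell}$ be a column vector with $\xi^{(-1)}=\Psi\xi$, where $\Psi\in\Mat_\ell(\CR)$ and $\det\Psi(\theta_i)\neq0$ for all $i\geq1$. Let $K'/K$ be a finite extension. There is a constant $\kappa$ such that, for every $H\geq2$ and every row vector $c\in K'^{\ell}$ with $h(c)\leq H$,
\[
c\,\xi(\theta)=0\quad\text{or}\quad\log|c\,\xi(\theta)|_v\geq-H^\kappa.
\]
\end{prop}

\begin{proof}
We first reduce to the case where the entries of $\xi$ are linearly independent over $\CR$. Since $\CR$ is a principal ideal domain, they span a free $\CR$-module. Let the column $\xi'$ be a basis of it, and write $\xi=U\xi'$ and $\xi'=U'\xi$. Then $U'U=1$ and $\xi'^{(-1)}=\Psi'\xi'$, with $\Psi'=U'^{(-1)}\Psi U$. Moreover $U^{(-1)}\Psi'=\Psi U$, so each $\Psi'(\theta_i)$ is injective. We may thus replace $(\xi,\Psi,c)$ by $(\xi',\Psi',cU(\theta))$.

Enlarge $K'$ so that these data are defined over it. We may assume that $H$ is large and that $\delta=c\,\xi(\theta)$ is non-zero. Let $m\geq1$ be an integer, to be chosen, such that
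\[
I:=\ell m(1+\deg P)\leq H.
\]
In this proof the constants depend on $\xi,\Psi,K'$, but not on $H$, $c$ or $m$. We assume that
\begin{equation}\label{eq:tiny}
\log|\delta|_v\leq-q^IH^3,
\end{equation}
and we show that $m=O(\log H)$.

\smallskip
\emph{The auxiliary function.}
Taking $q^i$-th roots and using the difference equation, we get
\[
\delta^{1/q^i}=c_i\,\xi(\theta_i),\qquad\text{where}\quad c_i=c^{(-i)}\,\Psi^{(1-i)}(\theta_i)\cdots\Psi^{(-1)}(\theta_i)\Psi(\theta_i).
\]
For $0\leq k<i$, the entries of $\Psi^{(-k)}(\theta_i)$ are the $q^k$-th roots of those of $\Psi(\theta_{i-k})$. So this matrix is invertible and has height $O(q^{-k})$. Hence $c_i\neq0$ and $h(c_i)\leq Hq^{-i}+O(1)$.

We look for a non-zero row vector $B$ of $\ell$ polynomials over $K'^{\mathrm{perf}}$, of degree at most $I-I/\ell$, such that $B(\theta_i)$ is a multiple of $c_i$ for $1\leq i\leq I$. These are $(\ell-1)I$ linear equations in $(\ell-1)I+\ell$ unknowns. The equations attached to $\theta_i$ have height at most $h(c_i)+Iq^{-i}$. Cramer's rule therefore gives a solution with $h(B)=O(H)$. The function $Z=B\xi$ is non-zero, and by (\ref{eq:liouville}) and (\ref{eq:tiny})
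\begin{equation}\label{eq:values}
\log|Z(\theta_i)|_v\leq-H^3+O(H)\qquad(1\leq i\leq I).
\end{equation}

\smallskip
\emph{Lower bound.}
For $0\leq k\leq\ell$ we have $Z^{(-k)}=B^{(-k)}\Psi^{(1-k)}\cdots\Psi\,\xi$. After multiplication by a fixed power of $P$, the $\ell+1$ row vectors multiplying $\xi$ here are polynomial and have height $O(H)$. Taking minors, we obtain polynomials $b_k$ over $K'^{\mathrm{perf}}$, not all zero and of height $O(H)$, with $\sum_kb_kZ^{(-k)}=0$. Two non-zero terms of this sum have the same norm, say
\[
\|b_k\|_1\|Z\|_1^{1/q^k}=\|b_{k'}\|_1\|Z\|_1^{1/q^{k'}}\quad\text{with }k\neq k'.
\]
By (\ref{eq:liouville}), this gives
\begin{equation}\label{eq:lower}
\log\|Z\|_1\geq-O(H).
\end{equation}

\smallskip
\emph{Upper bound.}
The equation $\xi=\Psi^{(1)}\xi^{(1)}$ extends $\xi$ to every $X_R$. By (\ref{eq:twist}), the numbers $\gamma_k=\log^+\|\xi\|_{R_0^{q^k}}$ satisfy $\gamma_{k+1}\leq q\gamma_k+O(q^k)$, so $\gamma_k=O((k+1)q^k)$. Take $R=R_0^{q^k}$ with $q^{k-1}<H\leq q^k$. Then
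\[
H\leq\log R=O(H)\quad\text{and}\quad\log^+\|\xi\|_R=O(H\log H).
\]

Let $W=\prod_{i=1}^I(t-\theta_i)$, and let $J$ be the polynomial of degree less than $I$ which agrees with $Z$ at $\theta_1,\dots,\theta_I$. The differences $\theta_i-\theta_k$ have height $O(1)$. So Lagrange's formula, (\ref{eq:liouville}) and (\ref{eq:values}) give $\log\|J\|_R\leq-H^3+O(H^2)$. Consider
\[
Y=P^m(Z-J)/W\in\TT_R.
\]
As $\|W\|_1=O(1)$ and $\|P\|_1=1$, inequality (\ref{eq:lower}) gives $\log\|Y\|_1\geq-O(H)$.

Now let $t$ be a point with $\nu(t)=R$. If $|t|_v=R$, then $|W(t)|_v=R^I$, while $\deg(P^mB)\leq I-m$. Otherwise $v$ is finite, $|t|_v\leq1$ and $|P(t)|_v=1/R$. In that case
\[
|t-\theta_i|_v\geq|P(t)-P(\theta_i)|_v=R_0^{-1/q^i},
\]
so $|W(t)|_v\geq1/R_0$. In both cases $\log|Y(t)|_v\leq-m\log R+O(H\log H)$. Since $\|Y\|_1\leq\|Y\|_R$, we conclude that $m\leq C_1\log H$ for a constant $C_1$.

Choose $m=\lfloor C_1\log H\rfloor+1$, which is permitted when $H$ is large. Then (\ref{eq:tiny}) is false. As $I=O(\log H)$, the proposition follows.
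\end{proof}

\subsection{Moving an isogeny to a fixed module}
The next lemma is a form of the usual rigidity of Frobenius structures (Dwork's trick); compare \cite{GL}.

\begin{lemma}\label{lem:G}
There are a disc $\CD\subset\Cv$ around $g_0$ and matrices $G(g,g')\in\mathrm{SL}_2(\TT_{R_0})$, for $g,g'\in\CD$, such that
\begin{enumerate}
\item[(a)] $\Theta_gG(g,g')^{(-1)}=G(g,g')\Theta_{g'}$ and $G(g,g')G(g',g'')=G(g,g'')$,
\item[(b)] $\|G(g,g')-1\|_{R_0}\ll|g-g'|_v^q$,
\item[(c)] the vectors $p(g)=G(g_0,g)(\theta)\,u(g)$, for $g\in\CD$, span pairwise distinct lines, and $\|p(g)-u(g_0)\|\ll|g-g_0|_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\theta^q\notin X_{R_0}$, the matrix $\Theta_g^{(1)}$ is invertible over $\TT_{R_0}$. The first equation in (a) says that $G(g,g')$ is a fixed point of
\[
T(G)=(\Theta_g^{(1)})^{-1}G^{(1)}\Theta_{g'}^{(1)}.
\]
For bounded $g,g'$, by (\ref{eq:twist}) there is a constant $C\geq1$ with
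\[
\|T(1)-1\|_{R_0}\leq C|g-g'|_v^q\quad\text{and}\quad\|T(G)-T(G')\|_{R_0}\leq C\|G-G'\|_{R_0}^q.
\]
Choose $r>0$ with $Cr^{q-1}<1$. If $\CD$ is small, then $T$ is a contraction of the group $\{G:\|G-1\|_{R_0}\leq r\}$. Its unique fixed point satisfies (b), and uniqueness gives the second equation in (a). The determinant of this fixed point lies in $\Fq(t)$ by Lemma \ref{lem:fixed}, and its distance to $1$ for $\|\cdot\|_1$ is less than $1$. So it equals $1$.

The estimate in (c) follows from (b). After shrinking $\CD$, part (b) also gives
\[
\big|(g',1)\,G(g',g)(\theta)\,u(g)\big|_v=|g'-g|_v.
\]
If $p(g)$ and $p(g')$ are proportional, then so are $G(g',g)(\theta)u(g)$ and $u(g')$. The left hand side is then $0$, so $g=g'$.
\end{proof}

Let $\mathcal{L}$ be the set of $E\in\Mat_2(\TT_{R_0})$ such that
\begin{equation}\label{eq:E}
\Theta_{g_0}E^{(-1)}=E\,\Theta_{g_1},
\end{equation}
and let $V\subset\Mat_2(\LL)$ be its span over $\Fq(t)$. Fix a basis $E_1,\dots,E_s\in\mathcal{L}$ of $V$. These matrices are linearly independent over $\LL$. Indeed, take a shortest relation and make one coefficient equal to $1$. By (\ref{eq:E}), twisting the coefficients gives another relation, which must be the same one. So the coefficients lie in $\Fq(t)$, a contradiction. In particular $s\leq4$.

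By an \emph{approximation of degree $n$} we mean a pair $(g,f)$, where $g\in\CD\smallsetminus\{g_0\}$ and $f$ has degree $q^n$. In case (I), $f$ is an isogeny $\phi^{g_1}\to\phi^g$. In case (II), $f$ is an endomorphism of $\phi^g$ outside $A$. We attach to it the matrix
\[
E(g,f)=\begin{cases}G(g_0,g)\,M_f&\text{in case (I),}\\ G(g_0,g)\,M_f\,G(g_0,g)^{-1}&\text{in case (II).}\end{cases}
\]
It lies in $\mathcal{L}$, by (\ref{eq:Mf}) and Lemma \ref{lem:G}(a).

\begin{lemma}\label{lem:coord}
There is a non-zero $d\in\Fq[t]$ such that, for every approximation of degree $n$,
\[
d\,E(g,f)=\sum_{i=1}^sz_iE_i,\qquad\text{with}\quad z_i\in\Fq[t],\quad\deg z_i\leq n/2+O(1).
\]
\end{lemma}

\begin{proof}
Write $E=E(g,f)=\sum y_iE_i$ with $y_i\in\Fq(t)$. Fix a non-zero $s\times s$ minor $D\in\TT_{R_0}$ of the $4\times s$ matrix of entries of the $E_i$. By Cramer's rule $y_iD\in\TT_{R_0}$, and $|(y_iD)(t)|_v\ll\|E(t)\|$ on $X_{R_0}$. So the poles of $y_i$ in $X_{R_0}$ are bounded by the zero divisor of $D$. It remains to consider $\infty$ and the roots of $P$.

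Fix $t_1$ with $|t_1|_v=R_0$ and $D(t_1)\neq0$. By Lemma \ref{lem:Mf}(a), we have $R_0^{\deg y_i}=|y_i(t_1)|_v\ll R_0^{n/2}$. If $v$ is finite, fix also $t_2$ with $|P(t_2)|_v=1/R_0$ and $D(t_2)\neq0$. Then $|t_2|_v\leq1$, so $R_0^{-\mathrm{ord}_Py_i}=|y_i(t_2)|_v\ll1$. The lemma follows.
\end{proof}

By Lemma \ref{lem:Mf}(a) and (c), in both cases the matrix $E=E(g,f)$ satisfies
\begin{equation}\label{eq:eigen}
E(\theta)u(g_1)=\mu\,p(g),\qquad\mu\neq0,\qquad|\mu|_v\ll\|E(\theta)\|\ll\beta^{n/2}.
\end{equation}
Define the linear form
\[
\rho(E)=(g_0,1)\,E(\theta)\,u(g_1).
\]
Since $(g_0,1)u(g_0)=0$, Lemma \ref{lem:G}(c) gives
\begin{equation}\label{eq:small}
|\rho(E)|_v\ll\|E(\theta)u(g_1)-\mu\,u(g_0)\|\ll\beta^{n/2}|g-g_0|_v.
\end{equation}

\subsection{Final steps of the proof}
Put $\pi=1/t$ if $v$ is infinite and $\pi=P$ otherwise, and let
\[
\omega=\prod_{i\geq1}\Big(1-\frac{\pi(\theta)^{q^i}}{\pi(t)}\Big)\in\TT_{R_0}.
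\]
Then $\omega(\theta)\neq0$, and
\[
(\omega E_i)^{(-1)}=\Big(1-\frac{\pi(\theta)}{\pi(t)}\Big)\Theta_{g_0}^{-1}\,(\omega E_i)\,\Theta_{g_1}.
\]
The scalar factor cancels the pole of $\Theta_{g_0}^{-1}$ at $t=\theta$. So the $4s$ entries of the $\omega E_i$ form a vector $\xi$ with $\xi^{(-1)}=\Psi\xi$ and $\Psi\in\Mat_{4s}(\CR)$. The determinant of $\Psi$ is $(1-\pi(\theta)/\pi(t))^{4s}$, which vanishes at none of $\theta_1,\theta_2,\dots$

Let $E=E(g,f)$ come from an approximation of degree $n$. By Lemma \ref{lem:coord}, the number $d(\theta)\omega(\theta)\rho(E)$ is a linear form in $\xi(\theta)$, with coefficients in $K(g_0,g_1)$ of height $O(n+1)$. If $\rho(E)\neq0$, then Proposition \ref{prop:linear} and (\ref{eq:small}) give
\begin{equation}\label{eq:goal}
\log|g-g_0|_v\geq-(n+2)^{O(1)}.
\end{equation}
In case (I) we always have $\rho(E)\neq0$. This follows from (\ref{eq:eigen}), because $p(g)$ is not proportional to $p(g_0)=u(g_0)$.

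Suppose that $\rho(E)=0$ in case (II). Then $u(g_0)$ and $p(g)$ are independent eigenvectors of $E(\theta)$. This matrix is not scalar, by Lemma \ref{lem:Mf}(d). So the corresponding eigenvalues $\mu'$ and $\mu$ are distinct, and they are the roots of $\chi(\theta,X)$. These roots have absolute value $q^{n/2}$ at infinity. Hence $(\mu-\mu')^2$ is a non-zero element of $A$ of degree at most $n$, and $|\mu-\mu'|_v\geq q^{-n/2}$. On the other hand, (\ref{eq:small}) gives $|\mu-\mu'|_v\ll\beta^{n/2}|g-g_0|_v$. So (\ref{eq:goal}) holds again.

Inequality (\ref{eq:goal}) is trivial for $g\notin\CD$. Together with (\ref{eq:root}), it proves Theorem \ref{thm:approx}.\qed

\section{Counting points close to $b$}\label{sec:count}

Let $\CO\neq A$ be the endomorphism ring of a Drinfeld module of rank $2$. We define $n(\CO)$ by letting $q^{n(\CO)}$ be the least degree of an element of $\CO\smallsetminus A$.

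\begin{prop}\label{prop:count}
For every $\eta>0$ there is $\delta>0$ with the following properties.
\begin{enumerate}
\item[(a)] Let $N\in A$ be monic of degree $n$. The number of submodules $C\cong A/N$ of $\phi$ with $0<|j(\phi/C)-b|_v\leq q^{-\eta n}$ is $\ll q^{(1-\delta)n}$.
\item[(b)] Let $n=n(\CO)$. The number of singular moduli $x$ with endomorphism ring $\CO$ and $0<|x-b|_v\leq q^{-\eta n}$ is $\ll q^{(1/2-\delta)n}$.
\end{enumerate}
\end{prop}

We may assume that $n$ is large. By (\ref{eq:root}), after decreasing $\eta$, it suffices to consider approximations with $|g-g_0|_v\leq q^{-\eta n}$, where $\eta<1$. We count their coordinate vectors by cutting a quadric into conics, a standard device (see for instance \cite{HB}).

In this section we identify $\Fq(t)$ with $F$ through $t\mapsto\theta$, and $V$ with $F^s$ through the basis $(E_i)$. By Lemma \ref{lem:coord}, the vectors $z=dE(g,f)$ lie in a box
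\[
\mathcal{B}=\{z\in A^s:\deg z\leq n/2+O(1)\}.
\]
Evaluation at $\theta$ extends to an $F_v$-linear map $z\mapsto z(\theta)=\sum z_iE_i(\theta)$ from $F_v^s$ to $\Mat_2(\Cv)$, so $\rho$ is defined on $F_v^s$.

By (\ref{eq:E}) and Lemma \ref{lem:fixed}, $Q=\det$ is a quadratic form on $V$ with values in $F$. Put $\langle z,w\rangle=Q(z+w)-Q(z)-Q(w)$. This bilinear form is non-degenerate on $\Mat_2(\LL)$ in every characteristic. Hence it is non-degenerate on $V$ if $s=4$, and $V$ contains a non-degenerate plane if $s=3$.

\subsection{Two counting lemmas}

\begin{lemma}\label{lem:conic}
Let $\Pi\subset V$ be a non-degenerate plane with a basis in $A^s$ of degree $O(n)$. Let $e\in A$ be non-zero of degree $O(n)$, and let $M\in F^\times$. There are $\ll q^{\eps n}$ vectors $z\in\Pi$ such that $Q(z)=M$ and $ez$ is a vector of $A^s$ of degree $O(n)$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is non-zero on the first basis vector. After clearing denominators, we must count the solutions $x,y\in A$ of degree $O(n)$ of an equation
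\[
c_1x^2+c_2xy+c_3y^2=M',\qquad c_1M'(c_2^2-4c_1c_3)\neq0.
\]
The coefficients lie in $A$, and they have degree $O(n)$ if there is a solution. Let $F'$ be the \'etale algebra $F[X]/(X^2-c_2X+c_1c_3)$. The element $c_1x+yX$ of $F'$ is integral over $A$ and has norm $c_1M'$. The ideal that it generates in the maximal order divides $c_1M'$, which leaves $\ll q^{\eps n/2}$ possibilities. Its valuations at the one or two infinite places are $O(n)$. These data determine it up to at most $q^2$ constant factors.
\end{proof}

\begin{lemma}\label{lem:dirichlet}
Suppose $s=4$. Fix a subspace $U\subset F_v^4$ with a basis $(u_i)$, put $r=\lfloor\eta n/2\rfloor$, and let
\[
\Gamma=\{w\in A^4:\deg w\leq r,\ |\langle u_i,w\rangle|_v\leq\beta^rq^{-9r/8}\text{ for all }i\}.
\]
\begin{enumerate}
\item[(a)] One has $\dim_{\Fq}\Gamma\geq4r-\frac98r\dim U-O(1)$.
\item[(b)] Let $w\in\Gamma$. Then $\langle z,w\rangle$ takes $\ll q^{n/2-r/8}$ values on the set of $z\in\mathcal{B}$ whose $v$-adic distance to $U$ is $\ll\beta^{n/2}q^{-\eta n}$.
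\end{enumerate}
\end{lemma}

\begin{proof}
For $\deg w\leq r$ we have $|\langle u_i,w\rangle|_v\ll\beta^r$. So each condition defining $\Gamma$ cuts out a subgroup of index $\ll q^{9r/8}$, which gives (a). In (b), the element $\langle z,w\rangle\in F$ has a fixed denominator and has degree at most $n/2+r+O(1)$. Since $9r/8\leq\eta n$, it satisfies $|\langle z,w\rangle|_v\ll\beta^{n/2+r}q^{-9r/8}$. Whether $v$ is finite or infinite, there are $\ll q^{n/2-r/8}$ such elements.
\end{proof}

\subsection{Isogenies}
We prove Proposition \ref{prop:count}(a). For each $C$ to be counted, choose an approximation $(g,f)$ with $\ker f=C$, after identifying $\phi$ with $\phi^{g_1}$. The vector $z=dE(g,f)$ determines $g$, by (\ref{eq:eigen}) and Lemma \ref{lem:G}(c). It then determines $M_f$, hence $C$. By Lemma \ref{lem:Mf}(b) we have $Q(z)\in\Fq^\times d^2N$. So it is enough to count those $z$ for which $Q(z)$ has a given value $M\neq0$. If $s\leq2$, there are $\ll q^{n/2}$ of them.

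For $s\geq3$ we choose an orthogonal decomposition $V=\Pi\oplus\Pi'$, where $\Pi$ is a non-degenerate plane, and we denote by $z'$ the projection of $z$ to $\Pi'$. If $s=3$, we fix any such decomposition. Then $z'$ takes $\ll q^{n/2}$ values, and at most two of them satisfy $Q(z')=M$.

Suppose $s=4$. Let $U\subset F_v^4$ be the kernel of $\rho$. If there is anything to count, then $U\neq F_v^4$, because $\rho(E(g,f))\neq0$. The function $|\rho|_v$ is a norm on $F_v^4/U$, and all norms on this space are equivalent. So by (\ref{eq:small}) our vectors $z$ satisfy the condition in Lemma \ref{lem:dirichlet}(b). By part (a) of that lemma there is a non-zero $w\in\Gamma$. As the bilinear form is non-degenerate, the quadratic form
\[
w'\longmapsto\langle w,w'\rangle^2-4Q(w)Q(w')
\]
is not identically zero. It is therefore non-zero at some $w'\in\{0,1,\theta\}^4$. Let $\Pi'$ be the non-degenerate plane spanned by $w$ and $w'$, and let $\Pi=\Pi'^\perp$. By Cramer's rule, the plane $\Pi$ and the two projections are defined by polynomials of degree $O(n)$. The vector $z'$ is determined by $\langle z,w\rangle$ and $\langle z,w'\rangle$, so it takes $\ll q^{n-r/8}$ values. By Lemma \ref{lem:conic}, only $\ll q^{\eps n}$ of them satisfy $Q(z')=M$.

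In both cases, fix $z'$. The vector $z-z'\in\Pi$ satisfies $Q(z-z')=M-Q(z')$. If this value is non-zero, Lemma \ref{lem:conic} leaves $\ll q^{\eps n}$ choices of $z$. If it is zero, then $z$ lies on one of at most two affine lines, which contain $\ll q^{n/2}$ points of $\mathcal{B}$. The total is
\[
\ll q^{n-r/8+\eps n}+q^{n/2+\eps n},
\]
and (a) follows on taking $\eps$ small.

\subsection{Endomorphisms}
We prove Proposition \ref{prop:count}(b). Fix an element of $\CO\smallsetminus A$ of degree $q^n$, with minimal polynomial $\chi$. Each $x$ to be counted gives an approximation $(g,f)$ for which $E(g,f)$ has characteristic polynomial $\chi$. A given matrix $E$ arises from at most two values of $g$, because $p(g)$ spans an eigenline of the non-scalar matrix $E(\theta)$. So we count the vectors $z=dE(g,f)$. We may fix the root $\mu$ of $\chi$ which occurs in (\ref{eq:eigen}).

Here $g_1=g_0$, so $V$ is an algebra over $F$. It contains the quadratic field $F[z]$, so $s=2$ or $s=4$. If $s=2$, then $V$ is a field and there are at most two vectors $z$.

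Suppose $s=4$, and put
\[
U=\{y\in F_v^4:y(\theta)u(g_0)=0,\ \tr y(\theta)=0\}.
\]
The determinant of the $4\times4$ matrix of entries of the $E_i$ is non-zero and fixed by twisting, so it does not vanish at $\theta$. Thus the $E_i(\theta)$ form a basis of $\Mat_2(\Cv)$, and $\dim U\leq1$. Note that the identity matrix $1$ is not in $U$. By (\ref{eq:small}) and equivalence of norms, the difference of any two of our vectors $z$ satisfies the condition in Lemma \ref{lem:dirichlet}(b). Moreover $\dim_{\Fq}\Gamma\geq\frac{23}{8}r-O(1)$.

We claim that the form $\langle w,1\rangle^2-4Q(w)$ is non-zero at some $w\in\Gamma$. If not, it vanishes on the additive group $\Gamma$, hence on the $F$-span $V'$ of $\Gamma$. A subspace of dimension $k$ contains at most $q^{k(r+1)}$ vectors of $A^4$ of degree at most $r$, so $\dim V'\geq3$. If $q$ is odd, the form has rank $3$ and this is impossible.

If $q$ is even, we get $V'=1^\perp$. Let $w_0\in A^4$ belong to a fixed basis of $1^\perp$. Comparing dimensions over $\Fq$, we see that $\Gamma$ contains $cw_0$ for some non-zero $c\in A$ of degree at most $r$. As $|c|_v\geq\beta^rq^{-r}$, we obtain $|\langle u_i,w_0\rangle|_v\leq q^{-r/8}$. For large $n$ this forces $U\perp w_0$. Hence $U\subset F_v\cdot1$, so $U=0$. But then $V'=V$, a contradiction. This proves the claim.

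Take such a $w$. Let $\Pi'$ be the non-degenerate plane spanned by $1$ and $w$, and let $\Pi=\Pi'^\perp$. Since $\langle z,1\rangle=\tr z$ is fixed, the projection $z'$ of $z$ to $\Pi'$ takes $\ll q^{n/2-r/8}$ values. Fix one of them. Then $y=z-z'$ lies in $\Pi$, and the value $Q(y)$ is prescribed. If it is non-zero, Lemma \ref{lem:conic} leaves $\ll q^{\eps n}$ choices of $z$.

If it is zero, then $y=0$. Indeed, we have $\det y=\tr y=0$ and $\tr(zy)=-\langle z,y\rangle=0$. If $y\neq0$, these equations give $zy=\lambda y$, where $\lambda\in\LL$ is an eigenvalue of $z$. As $zy$ and $y$ lie in $V$, we get $\lambda\in F$, contrary to the irreducibility of $\chi$.

The total is $\ll q^{n/2-r/8+\eps n}$, which proves (b).\qed

\section{Degrees and heights}\label{sec:size}

We attach an integer $n(x)$ to each $x\in\Sigma_a$. If $x$ is a singular modulus with endomorphism ring $\CO$, put $n(x)=n(\CO)$. Otherwise $\mathrm{End}(\phi)=A$, and $x=j(\phi/C)$ for a unique cyclic submodule $C\cong A/N$; we then put $n(x)=\deg N$. Each value of $n(x)$ is taken by only finitely many $x$.

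We bound $h(x)$ from below by counting the conjugates near the cusp. The count in the next lemma is a lattice form of the Farey dissection of a Hecke orbit used in \cite{Coh,Hsia,BGP,BPRa}, restricted here to one Galois orbit.

\begin{lemma}\label{lem:nonCM}
Let $x\in\Sigma_a$ not be a singular modulus, and suppose that $n=n(x)$ is large. Then $\#\Orb(x)\gg q^n$ and $h(x)\gg n$.
\end{lemma}

\begin{proof}
We may take $\phi$ to be defined over $K$. Since $\mathrm{End}_{\Fb}(\phi)=A$, the theorem of Pink and R\"utsche \cite{PR} states that the image of the Galois representation on the torsion of $\phi$ is open in $\mathrm{GL}_2(\widehat A)$. So it contains the principal congruence subgroup of some level $N_0$.

The submodules $C\cong A/N$ correspond to the points of $\mathbb{P}^1(A/N)$, and they give distinct invariants $j(\phi/C)$. Put $N_1=\gcd(N,N_0)$. The points corresponding to $\Orb(x)$ include a whole fibre of $\mathbb{P}^1(A/N)\to\mathbb{P}^1(A/N_1)$, say the fibre above $\bar w$. Hence
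\[
q^n\ll\#\Orb(x)\leq\psi(N).
\]

Fix an infinite place of $K$, and let $\Lambda$ be the lattice of $\phi$ there. Let $w\in\Lambda$ be a primitive vector reducing to $\bar w$, with $|w|\leq q^{n/8}$, and complete it to a basis $(w,w')$. Let $e$ be a monic squarefree divisor of $N$, prime to $N_0$, with $\deg e\leq n/8$. Let $c$ run through representatives of $(A/e)^\times$ which are prime to $N$. Put
\[
\Lambda'=A\,\frac{ew}{N}+A\,\frac{cw+(N/e)w'}{N}.
\]
This lattice contains $\Lambda$ with index $|N|$, and the second generator has annihilator $NA$ modulo $\Lambda$. So $\Lambda'/\Lambda\cong A/N$. As $N_1$ divides $N/e$, the corresponding point of $\mathbb{P}^1(A/N)$ lies above $\bar w$, and $j(\Lambda')\in\Orb(x)$.

Lemma \ref{lem:cusp} applies to the primitive vector $ew/N$ of $\Lambda'$. It shows that $\Lambda'$ determines $e$ and $\Fq^\times w$. Given $w$, the lattice also determines $c$. The same lemma gives $\log|j(\Lambda')|\gg|N|/|ew|^2$. Thus
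\[
\sum_{y\in\Orb(x)}\log^+|y|\gg|N|\sum_e\frac{\#(A/e)^\times}{|e|^2}\sum_w\frac1{|w|^2}.
\]
For large $k$ there are $\gg q^{2k}$ primitive vectors reducing to $\bar w$ with $|w|\leq q^k$. So the sum over $w$ is $\gg n$. Dropping the condition on $\deg e$ changes the sum over $e$ by $O(q^{\eps n-n/8})$, and turns it into
\[
\prod_{p|N,\ p\nmid N_0}\Big(1+\frac1{|p|}-\frac1{|p|^2}\Big)\gg\frac{\psi(N)}{|N|}.
\]
Hence $\sum_y\log^+|y|\gg n\,\psi(N)$, which gives $h(x)\gg n$.
\end{proof}

Estimates of the following kind also appear in \cite{Ran,AABP}. We include a proof in the form needed here, which covers inseparable quadratic orders.

\begin{lemma}\label{lem:CM}
Let $x$ be a singular modulus, and suppose that $n=n(x)$ is large. Then $\#\Orb(x)\gg q^{(1/2-\eps)n}$ and $h(x)\gg n$.
\end{lemma}

\begin{proof}
Let $\CO$ be the endomorphism ring, $F'$ its fraction field and $\mathfrak{f}\in A$ its conductor. Let $y\in\CO\smallsetminus A$ have degree $q^n$. Then $(1,y)$ is a basis of successive minima of $\CO$. So $D(\CO)=q^{n/2}$ and $\deg\mathfrak{f}\leq n/2$. By the theory of complex multiplication \cite{Hay}, the conjugates of $x$ over $F$ are the numbers $j(\mathfrak{a})$ with $[\mathfrak{a}]\in\Pic(\CO)$, and these are distinct. In particular $\#\Orb(x)\geq\#\Pic(\CO)/[K:F]$.

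Let $r_k$ be the number of invertible ideals $\mathfrak{a}\subset\CO$ such that $\CO/\mathfrak{a}\cong A/e$, with $e$ monic of degree $k$. Such an ideal has the form $Ae+A(y-c)$, where $c$ is a root modulo $e$ of the minimal polynomial of $y$. Its covolume is $q^{k+n/2}$. If $k<n/2$, then Lemma \ref{lem:cusp} applies to the vector $e$. It shows that $\log|j(\mathfrak{a})|\geq q^{n/2-k}$. It also shows that the class of $\mathfrak{a}$ determines $e^{-1}\mathfrak{a}$, which has norm $e^{-1}$, and hence determines $\mathfrak{a}$. Conversely, multiplying an invertible ideal by a shortest vector of its inverse gives an ideal as above with $k\leq n/2$. Therefore
\begin{equation}\label{eq:rk}
\sum_{k<n/2}r_k\leq\#\Pic(\CO)\leq\sum_{k\leq n/2}r_k,
\qquad
h(x)\geq\frac{q^{n/2}}{\#\Pic(\CO)}\sum_{k<n/2}\frac{r_k}{q^k}.
\end{equation}

The series $Z(T)=\sum r_kT^k$ is a product of local factors $Z_p(T)$. Let $s_p$ be $1$, $-1$ or $0$ according as $p$ is split, inert or ramified in $F'$, and put $L(T)=\prod_p(1-s_pT^{\deg p})^{-1}$. For $p\nmid\mathfrak{f}$ we have $Z_p(T)=(1+T^{\deg p})/(1-s_pT^{\deg p})$. Hence
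\[
Z(T)=\frac{1-qT^2}{1-qT}\,L(T)\,Z_{\mathfrak{f}}(T),
\qquad
Z_{\mathfrak{f}}(T)=\prod_{p|\mathfrak{f}}Z_p(T)\frac{1-s_pT^{\deg p}}{1+T^{\deg p}}.
\]
A monic quadratic polynomial has at most $2|p|^{i/2}$ roots modulo $p^i$. So each factor of $Z_{\mathfrak{f}}$ is holomorphic and uniformly bounded on the complex disc $|T|\leq q^{-3/4}$, and is at least $1/3$ at $T=1/q$. Thus $Z_{\mathfrak{f}}\ll q^{\eps n}$ on this disc, and $Z_{\mathfrak{f}}(1/q)\gg q^{-\eps n}$.

If $F'/F$ is inseparable, then $L=1$. If $F'=\mathbb{F}_{q^2}(\theta)$, then $L=(1+qT)^{-1}$. In the remaining case, the Riemann--Roch theorem and the inclusion $A+Ay\subset F'$ show that the genus of $F'$ is at most $n/2$. By Weil's theorem, $L$ is then a polynomial of degree at most $n+1$ whose inverse roots have modulus at most $\sqrt q$. Writing $L(T)=\exp(\sum_k\sigma_kT^k/k)$, we have $|\sigma_k|\leq\min\{q^k,(n+1)q^{k/2}\}$. So $\log|L(T)|=O(\sqrt n)$ for $|T|\leq q^{-3/4}$.

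In every case, Cauchy's formula on the circle $|T|=q^{-3/4}$ gives, for every $\eps>0$,
\[
\frac{r_k}{q^k}=\gamma+(-1)^k\gamma'+O(q^{\eps n-k/4}),\qquad\text{with}\quad\gamma\gg q^{-\eps n}.
\]
Here $\gamma$ and $\gamma'$ do not depend on $k$, and $|\gamma'|\leq\gamma$ because all the $r_k$ are non-negative. We insert this in (\ref{eq:rk}), keeping only the terms with $k\geq n/4$ in the lower bounds. We find that $\#\Pic(\CO)$ has order of magnitude $\gamma q^{n/2}$, and that $\sum_{k<n/2}r_kq^{-k}\gg\gamma n$. Both claims follow.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:siegel}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:siegel}]
When $x$ runs through $\Sigma_a\smallsetminus\{b\}$, the integer $n=n(x)$ tends to infinity. By Lemmas \ref{lem:nonCM} and \ref{lem:CM} we have $h(x)\gg n$.

Fix $\eta>0$. By Proposition \ref{prop:count} and the same two lemmas, there is $\delta>0$ such that the proportion of $y\in\Orb(x)$ with $|y-b|_v\leq q^{-\eta n}$ is $\ll q^{-\delta n/2}$. None of these $y$ equals $b$, so Theorem \ref{thm:approx} applies to each of them. Hence
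\[
m_v(x,b)\leq\eta n+O\big(q^{-\delta n/2}(n+2)^\kappa\big).
\]
As $\eta$ is arbitrary, $m_v(x,b)=o(n)=o(h(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarge $S$ so that $|b|_v\leq1$ for $v\notin S$. For every $x\neq b$, the product formula gives
\begin{equation}\label{eq:product}
\sum_vn_v\,m_v(x,b)=h(x-b)=h(x)+O(1).
\end{equation}
If $x$ is $S$-integral relative to $b$, or if $x-b$ is an $S$-unit, then $m_v(x,b)=0$ for all $v\notin S$. Suppose there were infinitely many such $x\in\Sigma_a$. Theorem \ref{thm:siegel} would give $h(x)\to\infty$ and $h(x)=o(h(x))+O(1)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phi}]
Let $n=\deg N$, and put
\[
m_v(N)=\sum_{C\cong A/N}\log^+\frac1{|j(\phi/C)-b|_v}.
\]
As above, Proposition \ref{prop:count}(a) and Theorem \ref{thm:approx} give $m_v(N)=o(\psi(N)n)$ for each $v$. For $v\notin S$, the roots of the monic polynomial $\Phi_N(a,Y)$ are integral at $v$, so $m_v(N)=-\log|\Phi_N(a,b)|_v$. Summing (\ref{eq:product}) over these roots, we obtain
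\[
\sum_{v\notin S}n_v\log\frac1{|\Phi_N(a,b)|_v}=\sum_{C\cong A/N}h\big(j(\phi/C)\big)+o(\psi(N)n).
\]
Finally, Breuer, Pazuki and Ran \cite[Theorem 1.2]{BPRa} proved that
\[
\frac1{\psi(N)}\sum_{C\cong A/N}h\big(j(\phi/C)\big)=\frac{q^2-1}{2}(n-2\lambda_N)+O(1),
\qquad
\lambda_N=\sum_{p^k\|N}\frac{(|p|^k-1)\deg p}{|p|^{k-1}(|p|^2-1)}.
\]
Since $\lambda_N\ll\sum_{p|N}|p|^{-1}\deg p=o(n)$, the corollary follows.
\end{proof}

\begin{thebibliography}{AABP}

\bibitem[And]{And} G. W. Anderson, \emph{$t$-motives}, Duke Math. J. 53 (1986).

\bibitem[ABP]{ABP} G. W. Anderson, W. D. Brownawell and M. A. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. 160 (2004).

\bibitem[AABP]{AABP} B. Angl\`es, C. Armana, V. Bosser and F. Pazuki, \emph{Drinfeld singular moduli, hyperbolas, units}, arXiv:2404.01075.

\bibitem[BPP]{BPP} L. Baker, F. Pazuki and P. P\'erez-Pi\~na, \emph{Drinfeld modules in rank 2 with CM and $S$-unit $j$-invariants}, arXiv:2606.05820.

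\bibitem[BIR]{BIR} M. Baker, S. Ih and R. Rumely, \emph{A finiteness property of torsion points}, Algebra Number Theory 2 (2008).

\bibitem[BGP]{BGP} F. Breuer, D. Gij\'on G\'omez and F. Pazuki, \emph{Explicit bounds on the coefficients of modular polynomials and the size of $X_0(N)$}, arXiv:2310.14428.

\bibitem[BPRa]{BPRa} F. Breuer, F. Pazuki and Z. Ran, \emph{Heights of Drinfeld modular polynomials and Hecke images}, arXiv:2410.11132.

\bibitem[BPRz]{BPRz} F. Breuer, F. Pazuki and M. H. Razafinjatovo, \emph{Heights and isogenies of Drinfeld modules}, arXiv:1908.03485.

\bibitem[Cha]{Cha} C.-Y. Chang, \emph{A note on a refined version of Anderson--Brownawell--Papanikolas criterion}, J. Number Theory 129 (2009).

\bibitem[CWY]{CWY} C.-Y. Chang, F.-T. Wei and J. Yu, \emph{$v$-adic periods of Carlitz motives and Chowla--Selberg formula revisited}, preprint (2024).

\bibitem[Chr]{Chr} F. Charles, \emph{Exceptional isogenies between reductions of pairs of elliptic curves}, Duke Math. J. 167 (2018).

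\bibitem[Coh]{Coh} P. Cohen, \emph{On the coefficients of the transformation polynomials for the elliptic modular function}, Math. Proc. Cambridge Philos. Soc. 95 (1984).

\bibitem[FvdP]{FvdP} J. Fresnel and M. van der Put, \emph{Rigid analytic geometry and its applications}, Progress in Mathematics 218, Birkh\"auser, 2004.

\bibitem[GL]{GL} A. Genestier and V. Lafforgue, \emph{Th\'eorie de Fontaine en \'egales caract\'eristiques}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem[Ghi]{Ghi} D. Ghioca, \emph{Integral points for Drinfeld modules}, arXiv:1307.3747.

\bibitem[GI]{GI} D. Grant and S. Ih, \emph{Integral division points on curves}, Compos. Math. 149 (2013).

\bibitem[Hab]{Hab} P. Habegger, \emph{Singular moduli that are algebraic units}, Algebra Number Theory 9 (2015).

\bibitem[Hay]{Hay} D. R. Hayes, \emph{Explicit class field theory in global function fields}, in Studies in algebra and number theory, Academic Press, 1979.

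\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002).

\bibitem[HMR]{HMR} S. Herrero, R. Menares and J. Rivera-Letelier, \emph{There are at most finitely many singular moduli that are $S$-units}, arXiv:2102.05041.

\bibitem[Hsia]{Hsia} L.-C. Hsia, \emph{On the coefficients of modular polynomials for Drinfeld modules}, J. Number Theory 72 (1998).

\bibitem[Pap]{Pap} M. Papikian, \emph{Drinfeld modules}, Graduate Texts in Mathematics 296, Springer, 2023.

\bibitem[PR]{PR} R. Pink and E. R\"utsche, \emph{Adelic openness for Drinfeld modules in generic characteristic}, J. Number Theory 129 (2009).

\bibitem[Ran]{Ran} Z. Ran, \emph{Heights and singular moduli of Drinfeld modules}, arXiv:2303.04324.

\bibitem[Sch]{Sch} S. Schmid, \emph{Integrality properties in the moduli space of elliptic curves: isogeny case}, arXiv:1908.11088.

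\end{thebibliography}

\end{document}
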